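\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,hyperref}
\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{\z@}
  {-3.5ex \@plus -1ex \@minus -.2ex}{2.3ex \@plus .2ex}
  {\normalfont\normalsize\scshape\centering}}
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname.\quad}
\makeatother
\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\Q}{\mathcal Q}
\newcommand{\DD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}

\title{A SHORT PROOF OF THE INDEX ONE THEOREM FOR FREE BOUNDARY
MINIMAL HYPERSURFACES IN A HALF-SPACE}
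\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of J.~Li's theorem that half-catenoids are the only
complete, connected, two-sided, embedded free boundary minimal
hypersurfaces in a half-space of $\R^N$ with finite total curvature and
Morse index one. The proof uses neither the Chodosh--Gianocca
classification of index-one hypersurfaces nor the admissible pairings on
which it rests. We also recover the corresponding theorem in a
quarter-space.
\end{abstract}

\section{Introduction}

We work in $\R^N$, $N=n+1\ge4$, with coordinates $x_1,\dots,x_N$ and
standard basis $e_1,\dots,e_N$, and we put
\[
 z=x_N,\qquad H=\{z\ge0\},\qquad P=\{z=0\}.
\]
A minimal hypersurface $\Sigma^n\subset H$ is a \emph{free boundary}
hypersurface if its boundary is nonempty, equals $\Sigma\cap P$, and is
met by $P$ at a right angle. With $A$ the second fundamental form, the
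index form of $\Sigma$ is
\[
 \Q(f,g)=\int_\Sigma\bigl(\ip{\nabla f}{\nabla g}-|A|^2fg\bigr).
\]
The \emph{Neumann Morse index} $I_N(\Sigma)$ is the supremum of the
dimensions of subspaces of $C_c^\infty(\Sigma)$ on which $\Q$ is negative
definite. No condition is imposed on $\partial\Sigma$. \emph{Finite total
curvature} means that $|A|\in L^n(\Sigma)$.

For surfaces in $\R^3$, the half-catenoid was characterized by its index
by Ambrozio--Buzano--Carlotto--Sharp \cite[Corollary 24]{ABCS}, and
Chen \cite{Chen} excluded index two. In higher dimensions and without
boundary, Chodosh--Gianocca \cite{CG} showed that index one characterizes
the catenoid among complete, connected, embedded minimal hypersurfaces of
finite total curvature. From their work J.~Li \cite[Theorem 1.1]{Li26}
obtained the following result, which we reprove here.

\begin{theorem}\label{thm:main}
Suppose that a free boundary minimal hypersurface $\Sigma^n\subset H$ is
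complete, connected, two-sided and embedded, and that it has finite total
curvature and $I_N(\Sigma)=1$. Then $\Sigma$ is a half-catenoid.
\end{theorem}

The conclusion means that $\Sigma=C\cap H$ for a higher-dimensional
catenoid $C$ that is symmetric about $P$. Thus $P$ either contains the
axis of $C$ or is the hyperplane of its waist.

\begin{remark}
Lu \cite[Theorem 2]{Lu} independently classified capillary hypersurfaces
of index one, which covers the free boundary case for $3\le n\le6$. For
compact boundary his proof also follows the method of \cite{CG}.
\end{remark}

As in \cite{Li26}, we reflect $\Sigma$ across $P$. The ends of the double
are either all orthogonal or all parallel to $P$, and by Schoen's theorem
it is enough to show that there are at most two. In the orthogonal case,
\cite{Li26} applies the theorem of \cite{CG}. In the parallel case it
adapts their proof. This requires harmonic functions of linear growth, a
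Stiefel--Whitney class argument producing a balanced two-form, and the
construction of an admissible pairing that annihilates this form. We use
none of these. The only substantial results on minimal hypersurfaces that
we quote are the two classical statements in Theorem~\ref{thm:quoted},
neither of which concerns the index.

Let $\nu$ be the unit normal. For orthogonal ends, Courant's nodal domain
argument shows that $\ip{\nu}{e_N}$ has a sign. The interior of $\Sigma$
is then a graph over a domain in $P$, and such a graph has room for only
two ends.

For parallel ends, a second end of $\Sigma$ would give a bounded harmonic
function $F$ that vanishes on $\partial\Sigma$ and is not a multiple of
$z$. The second variations of the components of $U=\nu\wedge\nabla F$ sum
to zero. The difficulty is to make all these components orthogonal to the
unstable direction. We do so by subtracting a correction built from
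\[
 Y=z\nu-\ip{x}{\nu}e_N .
\]
The second variations of the components of $Y$ have negative sum, and the
Clifford product $Y\cdot\xi$ is $\Q$-orthogonal to $U$ for every constant
multivector $\xi$. Since Clifford multiplication by a nonzero vector is
invertible, one choice of $\xi$ makes $U-Y\cdot\xi$ satisfy all the
orthogonality conditions at once. It follows that the components of $U$
are Neumann Jacobi fields, and this forces $F$ to be a multiple of $z$.

The graph argument and the Clifford correction are the new steps. The test
functions $\nu\wedge\nabla F$ and their trace identity come from Ros
\cite{Ros}, Savo \cite{Savo} and C.~Li \cite{Li17}. Subtracting the
dilation field $\ip{x}{\nu}$ to make a test function decay is an idea of
\cite{CG}, and our formula for $\Q(Y,Y)$ is a variant of
\cite[Corollary 4.2]{CG}. From \cite{Li26} we take the use of
$\ip{\nu}{e_N}$ as a test function for orthogonal ends and the boundary
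rigidity in Lemma~\ref{lem:rigidity}. All of these are proved below in the
form that we need.

\paragraph{Organization.}
After the preliminaries of Section~\ref{sec:prelim}, we settle orthogonal
ends in Section~\ref{sec:orthogonal}. The test functions for parallel ends
are defined in Section~\ref{sec:parallel}, and their second variations are
computed in Section~\ref{sec:trace}. The proof of Theorem~\ref{thm:main}
ends in Section~\ref{sec:rigidity}. Section~\ref{sec:quarter} treats the
quarter-space.

\section{Conventions and preliminaries}\label{sec:prelim}

Let $\Sigma$ be as in Theorem~\ref{thm:main}, with boundary $B$, interior
$\Sigma^\circ$ and outward conormal $\eta$. We write $D$ for the Euclidean
derivative, with the convention $D_X\nu=-AX$, and we set
\[
 L=\Delta+|A|^2,\qquad r=|x|,\qquad \nu_a=\ip{\nu}{e_a},\qquad
 Z=\ip{x}{\nu}.
\]
Minimality gives $\Delta x_a=0$ and $L\nu_a=LZ=0$.

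Let $\rho$ be the reflection across $P$. By the reflection principle, the
double $M=\Sigma\cup\rho(\Sigma)$ is a real analytic minimal hypersurface
without boundary. It is complete, connected and embedded, it has finite
total curvature, and its normal satisfies $\nu\circ\rho=\rho\nu$. In
particular $Z$ is even, and along $B$ we have
\begin{equation}\label{eq:boundary}
 z=\nu_N=0,\qquad \nabla z=e_N=-\eta,\qquad \partial_\eta Z=0 .
\end{equation}

\begin{theorem}[Anderson, Schoen]\label{thm:quoted}
Let $M^n\subset\R^{n+1}$, $n\ge3$, be a complete, connected, embedded
minimal hypersurface of finite total curvature.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ is regular at infinity. In particular it is proper, and outside
a compact set it is a finite disjoint union of ends $E_\alpha$ of the
following form. There is one linear hyperplane $\Pi$ such that each
$E_\alpha$ is the graph of a function $u_\alpha(y)$ over an exterior domain
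in $\Pi$, and for constants $h_\alpha$,
\[
 D^j(u_\alpha-h_\alpha)=O(|y|^{2-n-j})\qquad\text{for all }j\ge0.
\]
\item If $M$ has exactly two ends, it is a catenoid.
\end{enumerate}
\end{theorem}

For (i) see \cite{Anderson,Schoen} and \cite[Theorem A.4]{CG}. Part (ii)
is \cite[Theorem 3]{Schoen}.

If $M$ had one end, the harmonic coordinate function normal to $\Pi$ would
have a limit at infinity and would therefore be constant. Then $M$ would be
flat, contrary to $I_N(\Sigma)=1$. So \emph{it suffices to prove that $M$
has at most two ends}. The line $\Pi^\perp$ is invariant under $\rho$,
which leaves two cases:
\[
 e_N\in\Pi\quad\text{(orthogonal ends)},\qquad
 \Pi=P\quad\text{(parallel ends)}.
\]
In both cases Theorem~\ref{thm:quoted}(i) gives
\begin{equation}\label{eq:decay}
 |A|=O(r^{-n}),\qquad \ip{\nu}{e}=O(r^{1-n})\quad\text{for }e\in\Pi .
\end{equation}
It also shows that $M\cap\{r=R\}$ has area $O(R^{n-1})$. Hence \emph{a
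vector field or $(n-1)$-form of size $O(r^{-n})$ contributes no term at
infinity in Stokes' theorem}. Every integration by parts below is of this
kind.

Let $\DD$ be the space of locally Lipschitz functions $f$ on $\Sigma$ with
$|f|+r|\nabla f|=O(r^{2-n})$ at infinity. Since $n\ge3$, the form $\Q$ is
finite on $\DD$, and $f\nabla g=O(r^{-n})$ for $f,g\in\DD$. We will use
Green's formula
\begin{equation}\label{eq:green}
 \Q(f,g)=-\int_\Sigma fLg+\int_B f\,\partial_\eta g
 \qquad(f,g\in\DD,\ g\text{ smooth}).
\end{equation}
Fix $\psi\in\DD$ with $\Q(\psi,\psi)<0$. The next two lemmas are standard;
compare \cite[Lemma 3.7]{CG} and \cite[Section 2]{Li26}.

\begin{lemma}\label{lem:index}
If $f\in\DD$ and $\Q(f,\psi)=0$, then $\Q(f,f)\ge0$. If moreover
$\Q(f,f)=0$, then $f$ is smooth, $Lf=0$, and $\partial_\eta f=0$ on $B$.
\end{lemma}
\begin{proof}
Cutting off an element of $\DD$ between the radii $R$ and $2R$ changes it
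by a function $g$ with $\int(|\nabla g|^2+|A|^2g^2)=O(R^{2-n})$. After
smoothing, we see that $C_c^\infty(\Sigma)$ is dense in $\DD$ for this
energy. So $\Q$ is not negative definite on any two-dimensional subspace
of $\DD$, which proves the first claim.

In the equality case, $f$ minimizes $\Q$ on the $\Q$-orthogonal complement
$\psi^\perp$. Thus $\Q(f,\cdot)$ vanishes on $\psi^\perp$, and hence on
$\DD=\psi^\perp\oplus\R\psi$. So $f$ is a weak solution of the Neumann
problem for $L$, and elliptic regularity applies.
\end{proof}

\begin{lemma}[Unique continuation]\label{lem:uc}
Let $f\in C^\infty(\Sigma)$ solve $\Delta f=0$ or $Lf=0$. If $f$ and
$\partial_\eta f$ vanish on a nonempty open subset of $B$, then $f\equiv0$.
\end{lemma}
\begin{proof}
Near a point of that subset, the extension of $f$ by zero is a weak
solution on $M$. It is therefore real analytic, so it vanishes near the
point. Since $f$ is real analytic on the connected set $\Sigma^\circ$, it
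vanishes everywhere.
\end{proof}

\section{Orthogonal ends}\label{sec:orthogonal}

In this section $e_N\in\Pi$.

\begin{lemma}\label{lem:sign}
The function $\nu_N$ has no zero in $\Sigma^\circ$.
\end{lemma}
\begin{proof}
Put $v=\nu_N$. If $v\equiv0$, then $M$ is invariant under translation
along $e_N$, and the decay of $|A|$ makes it flat. So $v\not\equiv0$.

By \eqref{eq:decay} and \eqref{eq:boundary}, the functions
$v^\pm=\max\{\pm v,0\}$ lie in $\DD$ and vanish on $B$. Green's formula
gives $\Q(v^\pm,v)=0$. Also $\Q(v^+,v^-)=0$, because the integrand is zero
almost everywhere. Hence $\Q$ vanishes on the span of $v^+$ and $v^-$.
Choose $(a,b)\ne(0,0)$ so that $f=av^++bv^-$ satisfies $\Q(f,\psi)=0$. By
Lemma~\ref{lem:index}, $f$ is smooth, $Lf=0$ and $\partial_\eta f=0$.
Since $f=0$ on $B$, Lemma~\ref{lem:uc} gives $f\equiv0$. So one of
$v^\pm$ vanishes identically, and we may assume $v\ge0$. Then
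$\Delta v\le0$, and the strong maximum principle gives $v>0$ in
$\Sigma^\circ$.
\end{proof}

The index plays no further part in this case.

\begin{proposition}\label{prop:orthogonal}
If $e_N\in\Pi$ and $\nu_N$ has no zero in $\Sigma^\circ$, then $M$ has at
most two ends.
\end{proposition}
\begin{proof}
Assume $\nu_N>0$ in $\Sigma^\circ$, and rotate about the $x_N$-axis so
that $\Pi=\{x_1=0\}$. Write $x'=(x_2,\dots,x_n)$.

Being connected and properly embedded, $M$ divides $\R^N$ into two
components, and $\nu$ points into one of them, say $\Omega$. For $p\in P$,
the ray $\{p+te_N:t>0\}$ crosses $M$ transversally and enters $\Omega$ at
every crossing. So it crosses at most once. Thus $\Sigma^\circ$ is the
graph $x_N=\varphi(x_1,x')$ of a smooth function on a connected open set
$G\subset P$. The values of $x_1$ on $G$ form an open interval $J$.

The end $E_\alpha$ is given by $x_1=u_\alpha(x',x_N)$. For each fixed $x'$
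and all large $t$, the point $(u_\alpha(x',t),x',t)$ lies in
$\Sigma^\circ$, so
\begin{equation}\label{eq:graph}
 \varphi\bigl(u_\alpha(x',t),x'\bigr)=t .
\end{equation}
As $t\to\infty$ we have $u_\alpha(x',t)\to h_\alpha$. Hence $\varphi$ is
unbounded near $(h_\alpha,x')$, and this point lies in
$\overline G\setminus G$. This holds for every $x'$, so $h_\alpha$ is an
endpoint of $J$.

Suppose that $h_\alpha=h_\beta$ for two different ends. For large $t$ the
continuous functions $u_\alpha(0,t)$ and $u_\beta(0,t)$ take values in $J$,
and they converge to the same endpoint of $J$. By the intermediate value
theorem, $u_\alpha(0,t)=u_\beta(0,t')$ for some large $t$ and $t'$. Then
\eqref{eq:graph} gives $t=t'$, so the two ends intersect, which is
impossible. Thus each endpoint of $J$ accounts for at most one end.
\end{proof}

\section{Parallel ends: the test functions}\label{sec:parallel}

From here to the end of Section~\ref{sec:rigidity}, $\Pi=P$. Then
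$|\nu_N|\to1$ at infinity, while $\nu_N=0$ on $B$. So $B$ is compact and,
after truncation, no end of $M$ meets $P$. Let $E_1,\dots,E_k$ be the ends
contained in $\Sigma$. The double has $2k$ ends, and we must show that
$k=1$. On $E_\alpha$ we have $z\to h_\alpha$ and $\nabla z=O(r^{1-n})$.

\begin{lemma}\label{lem:F}
If $k\ge2$, there is a bounded harmonic function $F\in C^\infty(\Sigma)$,
not a multiple of $z$, such that
\[
 F|_B=0,\qquad |\nabla F|+r|\nabla^2F|=O(r^{1-n}).
\]
\end{lemma}
\begin{proof}
Choose a unit vector $(c_1,\dots,c_k)$ that is not a multiple of
$(h_1,\dots,h_k)$. For large $R$, let $F_R$ be the harmonic function on
$\Sigma\cap\{r\le R\}$ equal to $0$ on $B$ and to $c_\alpha$ on
$E_\alpha\cap\{r=R\}$. Then $|F_R|\le1$. Minimality gives
\[
 \Delta r^{2-n}=-n(n-2)Z^2r^{-n-2}\le0 .
\]
So for a fixed large $R_0$, the maximum principle yields
$|F_R-c_\alpha|\le2(R_0/r)^{n-2}$ on $E_\alpha\cap\{R_0\le r\le R\}$. By
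Schauder estimates, a subsequence converges smoothly on compact sets to a
harmonic function $F$ with the same bounds and with $F|_B=0$. Rescaled
interior estimates on the graphs $E_\alpha$ give the bounds on the
derivatives. Since $F\to c_\alpha$ on $E_\alpha$, it is not a multiple of
$z$.
\end{proof}

Given such an $F$, define
\begin{equation}\label{eq:UY}
 U=\nu\wedge\nabla F,\qquad
 Y=z\nu-Ze_N=\sum_{i=1}^n\nu_i\,(ze_i-x_ie_N).
\end{equation}
Both take values in the exterior algebra
$\Lambda=\bigoplus_p\Lambda^p\R^N$, which carries its standard inner
product. By \eqref{eq:decay} and Lemma~\ref{lem:F}, their components lie
in $\DD$. For two $\Lambda$-valued functions with components in $\DD$, we
let $\Q(\Phi,\Psi)$ be the sum of $\Q$ over corresponding components in a
fixed orthonormal basis of $\Lambda$.

For $w\in\R^N$ and $\xi\in\Lambda$, define the Clifford product
\[
 w\cdot\xi=w\wedge\xi+\iota_w\xi ,
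\]
where the contraction $\iota_w$ is the adjoint of $\xi\mapsto w\wedge\xi$.
The operator $\xi\mapsto w\cdot\xi$ is symmetric. The identities
$w\wedge w=0$, $\iota_w^2=0$ and
$\iota_w(w\wedge\xi)+w\wedge\iota_w\xi=|w|^2\xi$ give
\begin{equation}\label{eq:clifford}
 w\cdot(w\cdot\xi)=|w|^2\xi,\qquad\text{and hence}\qquad
 |w\cdot\xi|=|w|\,|\xi| .
\end{equation}
Applying the last identity to $Y$ and its derivatives, we obtain
\begin{equation}\label{eq:Yxi}
 \Q(Y\cdot\xi,Y\cdot\xi)=|\xi|^2\,\Q(Y,Y)
 \qquad\text{for every constant }\xi\in\Lambda .
\end{equation}

\section{The trace identities}\label{sec:trace}

\begin{proposition}\label{prop:trace}
The functions in \eqref{eq:UY} satisfy
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Q(U,U)=0$;
\item $\Q(Y,Y)=-(n-2)\int_\Sigma|\nabla z|^2<0$;
\item $\Q(U,Y\cdot\xi)=0$ for every constant $\xi\in\Lambda$.
\end{enumerate}
\end{proposition}
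\begin{proof}
(a) For a tangent vector $X$,
\begin{equation}\label{eq:DU}
 D_XU=-AX\wedge\nabla F+\nu\wedge\nabla_X\nabla F ,
\end{equation}
and the two terms on the right are orthogonal. Sum the squared norms over
an orthonormal frame, and use Bochner's formula with
$\operatorname{Ric}=-A^2$. The result is
\[
 |DU|^2-|A|^2|U|^2=|\nabla^2F|^2-|A\nabla F|^2
 =\tfrac12\Delta|\nabla F|^2 .
\]
The odd extension of $F$ is harmonic on $M$. So $|\nabla F|^2$ extends to a
smooth even function, and $\partial_\eta|\nabla F|^2=0$ on $B$. Since
$\nabla|\nabla F|^2=O(r^{1-2n})$, integration gives (a).

\smallskip
(b) From $\Delta z=0$, $L\nu=0$, $LZ=0$ and \eqref{eq:boundary} we get
\begin{equation}\label{eq:LY}
 LY=-2A\nabla z=2\nabla\nu_N\quad\text{on }\Sigma,\qquad
 D_\eta Y=-\nu\quad\text{on }B .
\end{equation}
On $B$ we have $\ip{Y}{\nu}=z-Z\nu_N=0$, so Green's formula gives
\[
 \Q(Y,Y)=2\int_\Sigma\ip{Y}{A\nabla z}
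 =-2\int_\Sigma Z\ip{A\nabla z}{\nabla z}.
\]
The tangential part $x^\top=x-Z\nu$ of the position vector satisfies
$\nabla_Xx^\top=X+ZAX$. As $z$ is harmonic and $\operatorname{tr}A=0$, this
gives the Rellich--Pohozaev identity
\[
 \Div\bigl(|\nabla z|^2x^\top-2\ip{x^\top}{\nabla z}\nabla z\bigr)
 =(n-2)|\nabla z|^2-2Z\ip{A\nabla z}{\nabla z}.
\]
The vector field on the left is $O(r^{3-2n})$. It is tangent to $B$,
because $\nabla z=-\eta$ and $\ip{x^\top}{\eta}=-z=0$ there. So the right
side integrates to zero, which proves the formula in (b). The sign is
strict because $|\nabla z|=1$ on $B$.

\smallskip
(c) By Green's formula, \eqref{eq:LY} and the symmetry of Clifford
multiplication,
\[
 \Q(U,Y\cdot\xi)=-\Bigl\langle\,2\int_\Sigma\nabla\nu_N\cdot U
 +\int_B\nu\cdot U,\ \xi\Bigr\rangle .
\]
Here $\nu\cdot U=\nabla F$ and
$\nabla\nu_N\cdot U=-\nu\wedge\nabla\nu_N\wedge\nabla F
-\ip{\nabla\nu_N}{\nabla F}\,\nu$. It is therefore enough to prove that
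\begin{equation}\label{eq:two}
 \int_\Sigma\nu\wedge\nabla\nu_N\wedge\nabla F=0,\qquad
 2\int_\Sigma\ip{\nabla\nu_N}{\nabla F}\,\nu=\int_B\nabla F .
\end{equation}

For the first identity, let $\zeta\in\Lambda^3\R^N$. Regard its Euclidean
Hodge dual $\star\zeta$ as a constant $(n-2)$-form and restrict it to
$\Sigma$. If $\dd\mu$ is the volume form of $\Sigma$ determined by $\nu$,
then
\[
 \ip{\nu\wedge\nabla\nu_N\wedge\nabla F}{\zeta}\,\dd\mu
 =\dd\nu_N\wedge\dd F\wedge\star\zeta
 =-\dd\bigl(F\,\dd\nu_N\wedge\star\zeta\bigr).
\]
The form in parentheses vanishes on $B$ and is $O(r^{-n})$, so the integral
is zero.

For the second identity, fix $1\le a\le N$ and set
\[
 X_a=(\nu_a\nu_N-\delta_{aN})\nabla F
 +F(\nu_a\nabla\nu_N-\nu_N\nabla\nu_a).
\]
Since $\Delta F=0$ and $\nu_a\Delta\nu_N=\nu_N\Delta\nu_a$, we have
$\Div X_a=2\nu_a\ip{\nabla\nu_N}{\nabla F}$. Moreover $X_a=O(r^{-n})$,
because $\nu_a\nu_N-\delta_{aN}=-\ip{\nabla z}{e_a}=O(r^{1-n})$ and $F$ is
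bounded. On $B$ we have $F=\nu_N=0$ and $\nabla F=-(\partial_\eta F)e_N$,
so
\[
 \ip{X_a}{\eta}=-\delta_{aN}\,\partial_\eta F=\ip{\nabla F}{e_a}.
\]
The divergence theorem now gives the $a$-th component of the second
identity in \eqref{eq:two}.
\end{proof}

\section{Boundary rigidity and completion of the proof}\label{sec:rigidity}

The following is the case of \cite[Lemma 6.1]{Li26} that we need.

\begin{lemma}\label{lem:rigidity}
Let $F\in C^\infty(\Sigma)$ be harmonic with $F|_B=0$, and let
$U=\nu\wedge\nabla F$. If $D_\eta U=0$ on $B$, then $F$ is a multiple of
$z$.
\end{lemma}
\begin{proof}
The two terms in \eqref{eq:DU} are orthogonal, so $\nabla_\eta\nabla F=0$
on $B$. Since $\eta=-e_N$ is constant along $B$, every $X$ tangent to $B$
satisfies $X(\partial_\eta F)=\nabla^2F(X,\eta)=0$. Thus $\partial_\eta F$
equals a constant $b$ on any given component of $B$. On that component the
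harmonic function $F+bz$ and its normal derivative both vanish. By
Lemma~\ref{lem:uc}, $F=-bz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the ends are orthogonal to $P$, then $M$ has at most two ends by
Lemma~\ref{lem:sign} and Proposition~\ref{prop:orthogonal}.

Suppose that the ends are parallel to $P$ and that $k\ge2$. Take $F$ from
Lemma~\ref{lem:F} and $U,Y$ from \eqref{eq:UY}. For a $\Lambda$-valued
function $\Phi$ with components in $\DD$, let $\ell(\Phi)\in\Lambda$ be
obtained by applying $\Q(\,\cdot\,,\psi)$ to each component.
Lemma~\ref{lem:index}, used componentwise, says that
\begin{equation}\label{eq:vector}
 \ell(\Phi)=0\ \Longrightarrow\ \Q(\Phi,\Phi)\ge0,
 \quad\text{with equality only if }D_\eta\Phi=0\text{ on }B .
\end{equation}
Since $\Q(Y,Y)<0$, the vector $w=\ell(Y)\in\R^N$ is not zero. Put
\[
 \xi=|w|^{-2}\,w\cdot\ell(U),\qquad \Phi=U-Y\cdot\xi .
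\]
By \eqref{eq:clifford}, $\ell(\Phi)=\ell(U)-w\cdot\xi=0$. Now
\eqref{eq:vector}, \eqref{eq:Yxi} and Proposition~\ref{prop:trace} give
\[
 0\le\Q(\Phi,\Phi)=\Q(U,U)-2\Q(U,Y\cdot\xi)+|\xi|^2\Q(Y,Y)
 =-(n-2)|\xi|^2\int_\Sigma|\nabla z|^2 .
\]
Hence $\xi=0$, so $\Phi=U$ and equality holds in \eqref{eq:vector}. By
Lemma~\ref{lem:rigidity}, $F$ is a multiple of $z$, contrary to its choice.
Therefore $k=1$.

In both cases $M$ has exactly two ends, so it is a catenoid by
Theorem~\ref{thm:quoted}(ii). It is symmetric about $P$, and
$\Sigma=M\cap H$.
\end{proof}

\section{Free boundary minimal hypersurfaces in a quarter-space}
\label{sec:quarter}

Section~\ref{sec:orthogonal} alone also proves \cite[Theorem 7.1]{Li26}.
The analogous statement in $\R^3$ is due to Chen
\cite[Proposition 3.1]{Chen}.

Let $W\subset\R^N$ be a quarter-space bounded by two orthogonal linear
hyperplanes $P$ and $P'$. Let $S\subset W$ be a complete, connected,
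two-sided, embedded minimal hypersurface with corners, of finite total
curvature. Assume that $\partial S=S\cap\partial W$, that $S$ meets both
walls orthogonally, and that it has boundary points on each wall away from
$P\cap P'$. Its Morse index is the index of $\Q$ on $C_c^\infty(S)$.

\begin{theorem}
If $S$ has Morse index one, then $S=C\cap W$ for a catenoid $C$ symmetric
about $P$ and $P'$.
\end{theorem}
\begin{proof}
Reflection in both walls produces a hypersurface $M$ as in
Theorem~\ref{thm:quoted}, and $M$ is not flat. The line $\Pi^\perp$ is
invariant under both reflections and cannot be normal to both walls, so it
lies in one of them. We may thus choose coordinates in which
$P=\{z=0\}$, $W\subset H$ and $e_N\in\Pi$.

Put $\Sigma=M\cap H$, and call a function on $\Sigma$ even if it is
invariant under reflection across $P'$. The hypothesis says that $\Q$ has
index one on the even elements of $\DD$. Choose $\psi$ even. Then
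Lemma~\ref{lem:index} holds for even $f$: in the equality case its proof
gives $\Q(f,g)=0$ for even $g$, and for odd $g$ this is automatic. The
function $\nu_N$ is even, so the proof of Lemma~\ref{lem:sign} applies
unchanged. By Proposition~\ref{prop:orthogonal}, $M$ has at most two ends.
Since it is not flat, it has exactly two and is a catenoid.
\end{proof}

\end{document}
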